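\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{dsfont}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newcommand{\qed}{\hfill$\square$\vspace{0.3cm}}

\begin{document}

\title{\textbf{Compact embeddings for nonlocal forms of order near zero: an elementary proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Correa and de Pablo on the compact embedding in $L^2$ of the Sobolev type spaces defined by a weakly singular kernel. We cut the kernel at a finite height, expand a square, and apply dominated convergence along a weakly convergent sequence. This works both for functions that vanish outside the domain and for functions with free exterior values. The kernel is only required to be nonintegrable, and nothing is required of the boundary.
\end{abstract}

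\section{Introduction}\label{sect-introduction}

Our purpose is to prove, by elementary means, the compactness in $L^2(\Omega)$ of bounded families of functions with bounded nonlocal energy
\begin{equation}\label{energy}
\mathcal{E}(u,u)=\frac12\iint_{Q_\Omega}(u(x)-u(y))^2J(x,y)\,dxdy,
\qquad Q_\Omega=(\Omega^c\times\Omega^c)^c.
\end{equation}
Here $\Omega\subset\mathbb{R}^N$ is a measurable set and $J$ is a measurable kernel. Our only hypothesis on $J$, in force from now on, is that for some measurable function $\mathcal{K}$
\begin{equation}\label{H}\tag{$\text{\rm H}$}
J(x,y)\ge\mathcal{K}(x-y)\ge0,\qquad \int_{B_1}\mathcal{K}(z)\,dz=\infty,
\end{equation}
where $B_1$ is the unit ball. This covers the kernel $|z|^{-N-\alpha}$ of the fractional Laplacian, and also singularities such as $|z|^{-N}$, which produce operators of order near zero.

The spaces attached to \eqref{energy} are
$$
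\begin{array}{l}
\mathcal{H}_J(\Omega)=\{u:\mathbb{R}^N\to\mathbb{R}\text{ measurable}:\ u|_\Omega\in L^2(\Omega),\ \mathcal{E}(u,u)<\infty\},\\[2mm]
\mathcal{H}_{J,0}(\Omega)=\{u\in\mathcal{H}_J(\Omega):\ u=0\text{ in }\Omega^c\}.
\end{array}
$$
The first is used for the Neumann problem and the second for the Dirichlet problem.

Correa and de Pablo \cite{CP} work with a bounded set $\Omega$ and a symmetric L\'evy kernel satisfying \eqref{H}, with $\mathcal{K}(z)=|z|^{-N}\ell(|z|)$ near the origin. Their main result, \cite[Theorems 2.1 and 2.2]{CP}, has two parts:
\begin{itemize}
\item[$(a)$] if $\ell$ is slowly varying at the origin, then $\mathcal{H}_{J,0}(\Omega)\hookrightarrow L^2(\Omega)$ is compact;
\item[$(b)$] if $\ell(0^+)=\infty$, then $\mathcal{H}_{J}(\Omega)\hookrightarrow L^2(\Omega)$ is compact.
\end{itemize}
They obtain $(a)$ from a lower bound for the Fourier symbol and the compactness criterion of Pego \cite{Pego}. For $(b)$ they split $\Omega$ into small cubes and follow the proof of the Riesz--Fr\'echet--Kolmogorov theorem.

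The simplest proof of $(a)$ that we know is due to Jarohs and Weth \cite{JW}, who also showed that nonintegrability is all that is needed. They normalize the restriction of the kernel to $\{|z|>\delta\}$ to get a probability density $w$, and estimate $u-w*u$ by Jensen's inequality. They then prove that convolution with an integrable function is locally compact, using smooth approximation, Young's inequality and the Arzel\`a--Ascoli theorem, and conclude by total boundedness. A further argument, based on a rearrangement of the kernel, takes them from bounded sets to sets of finite measure. See \cite{AJ} for recent refinements in Orlicz spaces.

As for $(b)$, Foghem and Kassmann \cite[Theorem 3.10]{FK} cover more kernels; see also \cite{Foghem}. They combine local compactness with an estimate near $\partial\Omega$, and this requires joint conditions on the kernel and the domain.

We prove $(a)$ and $(b)$ under \eqref{H} alone, see Theorems~\ref{th-dirichlet} and~\ref{th-neumann}. Instead of building a compact approximation of a bounded set, we take a weakly convergent sequence and check that its norms converge. For a bounded kernel this check is immediate. The proofs therefore involve no Fourier transform, smoothing, covering or compactness criterion, beyond weak compactness in $L^2$. Theorem~\ref{th-dirichlet} is the result of \cite{JW} for sets of finite measure, and only its proof is new. Theorem~\ref{th-neumann}, which holds in every bounded measurable set, is to our knowledge new in this generality.

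We owe to \cite{JW} the idea of cutting off the kernel and letting its mass tend to infinity. Splitting the form of an integrable kernel into a multiplication and a weakly continuous part is a familiar device in nonlocal diffusion, see for instance \cite{CCR}.

\subsection{Organization of the paper}

Section~\ref{sect-preliminaries} fixes the notation. The two theorems are stated and proved in Section~\ref{sect-compact}. Section~\ref{sect-domain}, which is not needed for the proofs, contains two examples on the role of the domain.

\section{Preliminaries}\label{sect-preliminaries}

We write $\|\cdot\|_2$ for the norm of $L^2(\Omega)$. That one of the above spaces is compactly embedded in $L^2(\Omega)$ means that every sequence $\{u_n\}$ in it with
\begin{equation}\label{bounded}
\|u_n\|_2^2+\mathcal{E}(u_n,u_n)\le C
\end{equation}
has a subsequence converging in $L^2(\Omega)$. Given such a sequence, we pass once and for all to a subsequence with $u_n\rightharpoonup u$ weakly in $L^2(\Omega)$. Then $\|u_n-u\|_2^2=\|u_n\|_2^2-\|u\|_2^2+o(1)$, so all we have to prove is
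\begin{equation}\label{goal}
\limsup_{n\to\infty}\|u_n\|_2^2\le\|u\|_2^2.
\end{equation}

For $t>0$ we put
$$
k=\min\{\mathcal{K},t\}\,\mathds{1}_{B_1},\qquad a(t)=\int_{\mathbb{R}^N}k(z)\,dz.
$$
The function $k$ is bounded, has bounded support, and satisfies $k(x-y)\le J(x,y)$. By \eqref{H} and monotone convergence, $a(t)\to\infty$ as $t\to\infty$.

\section{Compact embeddings in $L^2$}\label{sect-compact}

\begin{theorem}\label{th-dirichlet}
Assume \eqref{H} and $|\Omega|<\infty$. Then $\mathcal{H}_{J,0}(\Omega)$ is compactly embedded in $L^2(\Omega)$.
\end{theorem}

\begin{theorem}\label{th-neumann}
Assume \eqref{H} and that $\Omega$ is bounded. Then $\mathcal{H}_{J}(\Omega)$ is compactly embedded in $L^2(\Omega)$.
\end{theorem}

These contain $(a)$ and $(b)$ respectively. The two proofs are independent. Since $\mathcal{H}_{J,0}(\Omega)\subset\mathcal{H}_J(\Omega)$, the second one gives by itself both $(a)$ and $(b)$.

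\medskip

\noindent{\it Proof of Theorem~\ref{th-dirichlet}.}
Fix $t>0$. For $v\in L^2(\Omega)$, extended by zero, expanding the square gives
\begin{equation}\label{square}
a(t)\|v\|_2^2-\int_\Omega v\,(k*v)=\frac12\iint_{\mathbb{R}^{2N}}(v(x)-v(y))^2k(x-y)\,dxdy.
\end{equation}
The right-hand side is nonnegative for $v=u$, and is at most $\mathcal{E}(u_n,u_n)\le C$ for $v=u_n$.

Since $k\in L^2(\mathbb{R}^N)$, weak convergence gives $k*u_n\to k*u$ at every point, and $|k*u_n|\le C^{1/2}\|k\|_{L^2(\mathbb{R}^N)}$. As $|\Omega|<\infty$, dominated convergence shows that $k*u_n\to k*u$ in $L^2(\Omega)$. Hence
$$
a(t)\limsup_{n\to\infty}\|u_n\|_2^2\le C+\lim_{n\to\infty}\int_\Omega u_n\,(k*u_n)
=C+\int_\Omega u\,(k*u)\le C+a(t)\|u\|_2^2.
$$
Dividing by $a(t)$ and letting $t\to\infty$ we get \eqref{goal}.
\qed

In the larger space we have no bound on the functions outside $\Omega$. But once $y$ is fixed, the value at $y$ is just a constant, and we can eliminate it by minimizing over all constants.

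\medskip

\noindent{\it Proof of Theorem~\ref{th-neumann}.}
Fix $t>0$. For $v\in L^2(\Omega)$ and $y\in\mathbb{R}^N$ let
$$
q(v,y)=\frac{\left(\int_\Omega v(x)k(x-y)\,dx\right)^2}{\int_\Omega k(x-y)\,dx},
$$
with $q(v,y)=0$ when the denominator vanishes. The formula for the minimum of a quadratic polynomial gives
\begin{equation}\label{variance}
\int_\Omega v(x)^2k(x-y)\,dx-q(v,y)=\min_{c\in\mathbb{R}}\int_\Omega(v(x)-c)^2k(x-y)\,dx.
\end{equation}
The right-hand side is nonnegative. Thus $0\le q(v,y)\le t\|v\|_2^2$ and, integrating in $y$,
$$
\int_{\mathbb{R}^N}q(v,y)\,dy\le a(t)\|v\|_2^2.
$$
If $v\in\mathcal{H}_J(\Omega)$ we may also bound the minimum by taking $c=v(y)$. Integrating in $y$, and using $\Omega\times\mathbb{R}^N\subset Q_\Omega$, we obtain
\begin{equation}\label{key}
a(t)\|v\|_2^2\le2\mathcal{E}(v,v)+\int_{\mathbb{R}^N}q(v,y)\,dy.
\end{equation}

Weak convergence gives $q(u_n,y)\to q(u,y)$ for every $y$. These functions of $y$ are bounded by $tC$ and vanish outside the bounded set $\Omega+B_1$. Therefore, by \eqref{key} and dominated convergence,
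$$
a(t)\limsup_{n\to\infty}\|u_n\|_2^2\le2C+\int_{\mathbb{R}^N}q(u,y)\,dy\le2C+a(t)\|u\|_2^2.
$$
As before, \eqref{goal} follows when $t\to\infty$.
\qed

{\bf Remarks.}
$i)$ The minimum in \eqref{variance} is attained at the mean of $v$ over $\Omega$ with weight $k(\cdot-y)$. For $y\notin\Omega$ this is the value prescribed by the nonlocal Neumann condition of \cite{DRV}, written for the kernel $k$. Such means were used in \cite{Abatangelo} to remove the exterior values from the fractional Neumann problem.

$ii)$ The mean square distance from a function to a constant is the sum of two terms: the variance of the function, and the squared distance from its mean to the constant. The use of Jensen's inequality in \cite{JW} keeps the second term. In \eqref{variance} we keep the first, which depends only on $v|_\Omega$. This is why the boundary needs no separate treatment.

\section{Irregular and unbounded domains}\label{sect-domain}

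We first observe that Theorem~\ref{th-neumann} depends on the interaction between $\Omega$ and its complement. It fails for the censored form $\mathcal{E}_c$, obtained by integrating in \eqref{energy} over $\Omega\times\Omega$ only. Let $J(x,y)=|x-y|^{-N-\alpha}$, $0<\alpha<2$, and let $\Omega$ be the union of the balls $D_j$ of center $2^{-j}e_1$ and radius $8^{-j-1}$, $j\ge1$. Then $\text{dist}(D_i,D_j)\ge2^{-i-2}$ for $i\ne j$. The functions $v_j=|D_j|^{-1/2}\mathds{1}_{D_j}$ are orthonormal in $L^2(\Omega)$, so they have no convergent subsequence, and yet
$$
\mathcal{E}_c(v_j,v_j)=\frac1{|D_j|}\int_{D_j}\int_{\Omega\setminus D_j}J(x,y)\,dydx
\le\sum_{i\ge1}|D_i|\,2^{(i+2)(N+\alpha)}=c\sum_{i\ge1}2^{-i(2N-\alpha)}<\infty.
$$
The proofs of compactness for $\mathcal{H}_J(\Omega)$ in \cite{CP,FK} use only $\mathcal{E}_c$, and for that reason they cannot apply to every bounded open set.

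Finally, boundedness cannot be weakened to $|\Omega|<\infty$ in Theorem~\ref{th-neumann}. Let $J(x,y)=|x-y|^{-N}\mathds{1}_{B_1}(x-y)$, and let $\Omega$ now be the union of the balls $D_j$ of center $4je_1$ and radius $2^{-j}$, $j\ge1$. Let $v_j$ be equal to $|D_j|^{-1/2}$ in the ball of center $4je_1$ and radius $2$, and zero elsewhere. These functions are orthonormal in $L^2(\Omega)$ and satisfy $\mathcal{E}(v_j,v_j)=0$.

\end{document}
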